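# Sharp testable implications of multinomial choice with income effects and unrestricted heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the choice probability functions that a population of utility maximizers can generate among finitely many alternatives, when neither income effects nor preference heterogeneity are restricted. Closed-form necessary and sufficient conditions were known for two alternatives and for additive heterogeneity. We show that one family of inequalities is necessary and sufficient in general: the demand for each alternative must have mixed differences of alternating sign in the amounts of money left by its competitors. No symmetry or other equality restriction appears. The result holds on every set of budgets closed under componentwise maxima, including all price–income rectangles. When demand is smooth and the inequalities are strict, it is generated on compact sets by smooth utilities with finite-dimensional heterogeneity. The argument has a parallel in the distinction between pointwise and functional sharpness developed for the Roy model by Mourifié, Henry and Méango. It also yields sharp bounds on counterfactual demand and the testable implications of a multi-sector Roy model.

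**Keywords:** multinomial choice, random utility, integrability, income effects, functional sharpness, Roy model.

**JEL subject classification:** C14, C25, D11, D12.

## Introduction

Since McFadden (1974), demand for discrete alternatives has been modeled as the result of utility maximization in a heterogeneous population. Choices of transport modes, schools, health plans and differentiated products are analyzed in this way, and the welfare conclusions drawn from the estimates depend on that interpretation. It is therefore important to know which choice probability functions are compatible with maximization. This is the discrete counterpart of the integrability problem of consumer theory.

For quasilinear utility, the answer goes back to Daly and Zachary (1978) and McFadden (1981); see also Armstrong and Vickers (2015). Cross-price effects must be symmetric, and a mixed derivative of each choice probability must have the sign of a density. Bhattacharya (2025) allows for income effects and characterizes the model with additive heterogeneity. Symmetry is then replaced by a separability condition on ratios of cross-price effects. He also gives a sufficient condition for a nonadditive representation, which again restricts those ratios.

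Without restrictions on heterogeneity, two approaches are available. The first is the stochastic revealed preference theory of McFadden and Richter (1990) and Kitamura and Stoye (2018). It is general but algorithmic, and its conditions change whenever a budget is added. The second looks for closed-form restrictions in the manner of Slutsky. These were obtained for two divisible goods by Dette, Hoderlein and Neumeyer (2016) and Hausman and Newey (2016), and for binary choice by Bhattacharya (2021). To our knowledge, the problem has remained open for three or more alternatives.

This article solves it. Let $a_k$ be income minus the price of alternative $k$, and let $q_j(a)$ be the probability of choosing $j$. On an open rectangle of prices and incomes, smooth choice probabilities are compatible with utility maximization if and only if
$$
(-1)^{|S|}\,\frac{\partial^{|S|}q_j}{\prod_{k\in S}\partial a_k}\ \ge 0
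$$
for every alternative $j$ and every set $S$ of its competitors. A finite-difference version holds without smoothness or large support. The sign conditions are familiar from the additive theory, and their necessity is elementary. The contribution is that they are sufficient on their own.

The approach has a parallel in Mourifié, Henry and Méango (2020), hereafter MHM. They reduce the two-sector Roy model to its selection rule and read each observation as a restriction on the location of the latent outcomes. Following Crowder (1991) and Bedford and Meilijson (1997), they stress that pointwise bounds lose information, because increments of observed sub-distribution functions are restricted as well. They prove sharpness by building the latent outcomes out of those increments. In our setting, monotonicity in each price plays the role of the pointwise bounds, and mixed increments play the role of the functional ones. The new difficulty is that increments observed for different alternatives and budgets must be assembled into a single distribution of preferences.

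For that step we adapt Fiorini's (2004) network-flow proof of Falmagne's (1978) theorem. That theorem characterizes random utility by the inequalities of Block and Marschak (1960) when all menus are observed. Kashaev and Aguiar (2022) add monotone preferences, and their result is the closest precedent for ours on product grids. Budget data, however, reveal few menus. Flow methods for incomplete data have been developed by Turansick (2023), Kono, Saito and Sandroni (2023) and Chang, Saito and Zhu (2026), on networks indexed by all subsets of the choice objects. We show that when the observed budgets are closed under componentwise maxima, a network can be built on these budgets alone, and the data determine its entire flow. This is what produces a closed form.

**Outline.** Section 1 sets out the model. Section 2 treats finitely many budgets and derives sharp bounds on counterfactual demand. Section 3 treats continuous prices and income. Section 4 adds observed outcomes. Section 5 concludes, and proofs are in the appendices.

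## 1. Analytical framework

The alternatives are indexed by $N=\{0,\dots,J\}$, with $J\ge1$. A consumer with income $y$ who chooses $j$ at price $p_j$ keeps $a_j=y-p_j$ units of the numeraire, where $p_0=0$. We call $a=(a_0,\dots,a_J)$ a *budget*. The analyst knows the choice probabilities $q_j(a)\ge0$, with $\sum_jq_j(a)=1$, for all $a$ in a nonempty set $\Omega\subseteq\mathbb R^N$. Conditioning on other covariates is implicit.

**Assumption 1 (Preferences).** Each consumer has a strict linear order $\succ$ on $N\times\mathbb R$ such that $(j,t)\succ(j,s)$ whenever $t>s$. The events $\{(j,t)\succ(k,s)\}$ are measurable, and the distribution of $\succ$ does not depend on the budget.

**Assumption 2 (Selection).** At budget $a$, the consumer chooses the alternative $D(a)=j$ such that $(j,a_j)\succ(k,a_k)$ for all $k\ne j$.

**Definition 1 (Rationalizability).** The function $q$ is *rationalizable* if there is a population satisfying Assumptions 1 and 2 with $\mathbb P(D(a)=j)=q_j(a)$ for all $j\in N$ and $a\in\Omega$. It is *rationalizable by utilities* if there are random strictly increasing functions $U_j:\mathbb R\to\mathbb R$ such that
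$$
\mathbb P\big(U_j(a_j)>U_k(a_k)\text{ for all }k\ne j\big)=q_j(a),\qquad j\in N,\ a\in\Omega .
$$

In the second notion, ties for the best alternative have probability zero at each $a\in\Omega$. It implies the first notion, since remaining ties can be broken by the index of the alternative. Neither notion restricts the dimension of heterogeneity or the dependence across alternatives.

Vectors are ordered componentwise, and $a\vee c$ is the componentwise maximum.

**Assumption 3 (Domain).** If $a,c\in\Omega$, then $a\vee c\in\Omega$.

Income at $a\vee c$ is the larger of the two incomes. Each price at $a\vee c$ lies between its values at $a$ and at $c$. Hence Assumption 3 holds whenever income and each price range over an interval, which is what we mean by a *price–income rectangle*. It is preserved if we add affordability constraints $a_k\ge0$ or intersect with a grid $\delta\mathbb Z^N$. It also holds for any product of price sets at a fixed income.

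## 2. Finitely many budget sets

### 2.1. Pointwise and functional restrictions

Fix $j$, and let $E(a)$ be the set of consumers who choose $j$ at $a$. Making a competitor cheaper can only shrink $E(a)$, so $q_j$ is nonincreasing in $a_k$ for $k\ne j$. These are the *pointwise* restrictions.

With three alternatives there is more to say. A consumer who keeps $j$ when either of two competitors is discounted also keeps $j$ when both are. Indeed, $(k,a_k\vee c_k)$ is the better of $(k,a_k)$ and $(k,c_k)$, so that
$$
E(a\vee c)=E(a)\cap E(c)\qquad\text{whenever }c_j=a_j. \tag{2.1}
$$
By inclusion and exclusion, the share of consumers who choose $j$ at $a$ but at none of several such budgets $c^1,\dots,c^r$ is identified, although no consumer is observed twice. That share cannot be negative. Write $\Delta_cf(a)=f(a)-f(a\vee c)$.

**Definition 2 (Functional restrictions).** The function $q$ satisfies the *functional restrictions* if, for all $j\in N$ and all $a,c^1,\dots,c^r\in\Omega$ with $c^1_j=\dots=c^r_j=a_j$,
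$$
\Delta_{c^1}\cdots\Delta_{c^r}q_j(a)=\sum_{I\subseteq\{1,\dots,r\}}(-1)^{|I|}\,q_j\Big(a\vee\bigvee_{i\in I}c^i\Big)\ \ge0. \tag{2.2}
$$

This is complete monotonicity in the sense of Choquet (1954), imposed separately for each alternative and each value of its own coordinate. On a product domain, it says that $q_j(a_j,\cdot)$ has the increments of a joint survival function. The underlying random vector lists the amounts of money that would make each competitor as attractive as $(j,a_j)$.

### 2.2. Sharp testable implications

Let $\Omega$ be finite. Define the *increments* $m_j(b)$ recursively, starting from the largest budget, by
$$
q_j(a)=\sum_{b\in\Omega:\ b\ge a,\ b_j=a_j}m_j(b). \tag{2.3}
$$
On a product grid, $m_j(b)$ is the mixed difference of $q_j$ between $b$ and the next grid points, taken in all coordinates $k\ne j$ that can still be raised.

To rebuild preferences from the increments, offer a consumer the largest budget and record her choice. Then offer the largest smaller budget in which the chosen alternative leaves her less money, and repeat. Her answers trace a decreasing path through $\Omega$, which determines all her choices on $\Omega$. The increments prescribe how many consumers take each step. The identity $\sum_jq_j=1$ turns out to say that as many consumers leave each intermediate budget as arrive at it. The prescribed steps can therefore be joined into paths.

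**Theorem 1 (Sharp testable implications with finitely many budgets).** *Let $\Omega$ be finite and satisfy Assumption 3. The following are equivalent.*

1. *$q$ is rationalizable.*
2. *$q$ satisfies the functional restrictions (2.2).*
3. *$m_j(b)\ge0$ for all $j\in N$ and $b\in\Omega$.*
4. *$q$ is rationalizable by finitely many profiles of utilities, each utility being a continuous increasing bijection of $\mathbb R$.*

One inequality per alternative and budget is thus enough. Theorem 1 also extends Falmagne's theorem to every union-closed collection of menus. To see this, code availability by $a_j\in\{0,1\}$ and set $q_j(a)=0$ when $a_j=0$.

Some condition on the domain is needed. On $\{(1,1,0),(0,1,1),(1,0,1)\}$, no nontrivial inequality of the form (2.2) can be written. Yet the choices $0$, $1$ and $2$ at these three budgets form a preference cycle.

### 2.3. Sharp bounds on counterfactual demand

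An arbitrary finite data set is handled by adding the missing maxima.

**Corollary 1 (Sharp bounds).** *Let $\Omega$ be any finite set, let $a^*$ be any budget, and let $\Lambda$ be the closure of $\Omega\cup\{a^*\}$ under $\vee$. For $m\in\mathbb R_+^{N\times\Lambda}$ and $a\in\Lambda$, let $q^m_j(a)$ be the right-hand side of (2.3), with $\Lambda$ in place of $\Omega$. The identified set for demand at $a^*$ is*
$$
\Big\{q^m(a^*):\ m\ge0,\quad \sum_jq_j^m=1\text{ on }\Lambda,\quad q^m=q\text{ on }\Omega\Big\}.
$$
*It is empty if and only if $q$ is not rationalizable. Moreover, $|\Lambda|\le(|\Omega|+1)^{J+1}$.*

For a given number of alternatives, the test and the bounds are linear programs of polynomial size in the number of budgets. By contrast, the number of rational choice patterns can be $(J+1)^{|\Omega|}$. This happens, for instance, when prices are fixed and only income varies.

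## 3. Continuous prices and income

### 3.1. Sharp testable implications on general domains

The form of the functional restrictions does not depend on the number of budgets, and they remain sharp on infinite domains.

**Theorem 2 (Empirical content of multinomial choice).** *Let $\Omega$ satisfy Assumption 3.*

1. *$q$ is rationalizable if and only if it satisfies (2.2).*
2. *Suppose also that $q$ is continuous, and that $\Omega$ is open or consists of an open set of prices at a fixed income. Then $q$ is rationalizable by utilities if and only if it satisfies (2.2).*

The utilities in part 2 cannot always be taken continuous. Let $J=1$, $\Omega=\mathbb R^2$ and $q_0(a)=G(a_0)$, with $G$ a continuous strictly increasing distribution function. Since demand does not respond to $a_1$, almost no consumer has $U_1(0)<U_0(t)<U_1(1)$ for a rational $t$. But a positive share has both $U_0(0)<U_1(0)$ and $U_0(1)>U_1(1)$, so their $U_0$ must jump. Strict inequalities rule this out, as the next result shows.

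### 3.2. Slutsky form and smooth utilities

For $S\subseteq N$, write $\partial_S=\prod_{k\in S}\partial/\partial a_k$.

**Theorem 3 (Differential characterization).** *Let $\Omega$ be open and convex and satisfy Assumption 3, and let $q$ be of class $C^J$.*

1. *$q$ is rationalizable, or equivalently rationalizable by utilities, if and only if*
$$
(-1)^{|S|}\,\partial_Sq_j\ge0\quad\text{on }\Omega,\qquad j\in N,\quad S\subseteq N\setminus\{j\}. \tag{3.1}
$$
*The same holds for an open convex set of prices at a fixed income, satisfying Assumption 3, with $S$ restricted to sets that do not contain $0$.*

2. *Suppose $q$ is $C^\infty$ and all inequalities (3.1) are strict, including those with $S=\varnothing$. Then, on any compact $K\subset\Omega$, $q$ is rationalized by utilities $U_j(t,\eta)$ that are $C^\infty$ in $t$ with $\partial U_j/\partial t>0$, where $\eta$ is a random vector in $\mathbb R^J$ with a density.*

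To express (3.1) in prices and income, set
$$
\mathcal D_k=\frac{\partial}{\partial p_k}\quad(k\ge1),\qquad \mathcal D_0=-\frac{\partial}{\partial y}-\sum_{k=1}^J\frac{\partial}{\partial p_k}.
$$
The conditions become $\big(\prod_{k\in S}\mathcal D_k\big)q_j\ge0$. For $J=1$ they read $\partial q_1/\partial p\le0$ and $\partial q_1/\partial p+\partial q_1/\partial y\le0$, which are the two inequalities of Bhattacharya (2021).

Part 2 shows that, under strict inequalities, smooth demand on a compact set never requires more than $J$ dimensions of heterogeneity. Its proof starts, as does that of Bhattacharya (2025), by differentiating the identity $\sum_jq_j=1$. The highest-order derivatives in (3.1) then form a positive vector field with zero divergence. Each integral curve of this field serves as the indifference schedule of one consumer, and no condition on ratios of price effects is needed.

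### 3.3. Comparison with additive models

The derivatives in (3.1) are subject to no restriction at a point other than their signs.

**Proposition 1 (Irredundancy).** *Fix a budget $a^\circ$, positive shares $s_j$ that sum to one, and arbitrary numbers $c_{j,S}$ for $j\in N$ and $\varnothing\ne S\subseteq N\setminus\{j\}$. There is a polynomial system with $\sum_jq_j\equiv1$, $q(a^\circ)=s$ and $(-1)^{|S|}\partial_Sq_j(a^\circ)=c_{j,S}$. If all $c_{j,S}$ are positive, this system is rationalized near $a^\circ$ by smooth utilities. No inequality in (3.1) with $S\neq\varnothing$ follows from the others.*

In particular, cross-price effects can be arbitrarily asymmetric, and gross substitution is not sufficient once $J\ge2$. Symmetry can fail even when demand does not depend on income, which cannot happen in the additive model. With $J=2$, indices taken modulo $3$, and $\alpha\ne\beta$ both positive, the system
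$$
q_j(a)=\tfrac13+\alpha(a_j-a_{j+1})+\beta(a_j-a_{j+2})
$$
satisfies (3.1) on a small box around the origin. It depends on prices only, and it is asymmetric.

The characterization also applies to a standard specification that the earlier results do not cover.

**Corollary 2 (Logit with alternative-specific income coefficients).** *Let $q_j$ be proportional to $\exp(\alpha_j-\beta p_j+\gamma_jy)$, with $\alpha_0=\gamma_0=0$. On an open price–income rectangle, $q$ is rationalizable if and only if $\beta\ge0$ and, at every point,*
$$
\gamma_j-\sum_{k=1}^J\gamma_kq_k\le\beta q_0,\qquad j=1,\dots,J .
$$

The usual derivation of this logit does not settle the question, because its index is not a function of $y-p_j$. When $\beta>0$ and $\gamma_1,\dots,\gamma_J$ are not all equal, the ratio conditions of Bhattacharya (2025) fail.

## 4. Multi-sector Roy model with observed outcomes

Now read $j$ as a sector and $a_j$ as a shifter that raises the outcome in that sector only.

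**Assumption 4 (Outcome maximization).** Each agent has real random potential outcomes $Y_j(t)$ such that $(j,t)\succ(k,s)$ implies $Y_j(t)\ge Y_k(s)$.

The agent therefore obtains $Y(a)=\max_jY_j(a_j)$, and her order $\succ$ resolves ties. The analyst knows $Q_j(a;B)=\mathbb P(D(a)=j,\,Y(a)\in B)$ for Borel sets $B$. Let $F(a;w)=\sum_jQ_j(a;(-\infty,w])$.

The paths of Section 2 must now carry outcomes that fall at each step. A quantile coupling, of the kind MHM use for two sectors, achieves this.

**Theorem 4 (Sharp testable implications with outcomes).** *Let $\Omega$ be finite and satisfy Assumption 3. For each $a\in\Omega$, let $Q_j(a;\cdot)$, $j\in N$, be measures on $\mathbb R$ whose masses sum to one. They are generated by a population satisfying Assumptions 1, 2 and 4 if and only if both of the following hold.*

1. *For every Borel set $B$, the functions $Q_j(\cdot\,;B)$ satisfy (2.2).*
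2. *$\Delta_{c^1}\cdots\Delta_{c^r}F(a;w)\ge0$ for all $w\in\mathbb R$ and all $a,c^1,\dots,c^r\in\Omega$.*

For $r=1$, condition 2 is stochastic monotonicity of the observed outcome, which is the testable implication in MHM. More is implied here, because monotonicity is imposed on each agent and each sector.

Take $a_j\in\{0,1\}$ to code availability, and let $-Y$ be a response time. Theorem 4 then characterizes the horse race model of Marley and Colonius (1992) on any union-closed collection of menus. Finishing times may be arbitrarily dependent, and ties are resolved by a ranking that does not depend on the menu.

## 5. Conclusion

With unrestricted heterogeneity and income effects, the empirical content of multinomial choice consists of the nonnegativity of the mixed increments of each choice probability. The symmetry and ratio conditions of earlier integrability theorems come from additivity and are not implied by maximization. The inequalities are linear in the choice probabilities, so they can be imposed in estimation and used to bound counterfactual demand.

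The closed form requires a domain closed under maxima. For other finite domains, Corollary 1 gives a linear program instead. All results concern population probabilities, and we have not addressed statistical inference.

## Appendix A. Proofs relating to finitely many budget sets

### Proof of Theorem 1

**(1) implies (2).** By (2.1), the sum in (2.2) equals
$$
\mathbb E\Big[1_{E(a)}\prod_{i=1}^r\big(1-1_{E(c^i)}\big)\Big]\ge0 .
$$
This argument does not use finiteness of $\Omega$.

**(2) implies (3).** A budget $b$ dominates a maximum of budgets if and only if it dominates each of them. Substituting (2.3) into (2.2) therefore gives
$$
\Delta_{c^1}\cdots\Delta_{c^r}q_j(a)=\sum_{b\ge a,\ b_j=a_j}m_j(b)\prod_{i=1}^r\big(1-1\{b\ge c^i\}\big). \tag{A.1}
$$
Let $c^1,\dots,c^r$ list all $c\in\Omega$ with $c\ge a$, $c\ne a$ and $c_j=a_j$. The right-hand side is then $m_j(a)$. If the list is empty, $m_j(a)=q_j(a)\ge0$.

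**(3) implies (4).**

*Step 1: the network.* Let $\bar a$ be the largest element of $\Omega$. For $b\in\Omega$ and $j\in N$, set
$$
\sigma(b,j)=\bigvee\{c\in\Omega:\ c\le b,\ c_j<b_j\}.
$$
If the set is empty, put $\sigma(b,j)=\bot$, a terminal symbol for which $a\le\bot$ is always false. Otherwise $\sigma(b,j)$ belongs to $\Omega$ by Assumption 3, is at most $b$, and has $j$th coordinate strictly below $b_j$.

For $a\in\Omega$ with $a\le b$, we thus have $a\le\sigma(b,j)$ if and only if $a_j<b_j$. Hence
$$
1\{a\le b,\ a_j=b_j\}=1\{a\le b\}-1\{a\le\sigma(b,j)\}. \tag{A.2}
$$

*Step 2: conservation.* Define
$$
\operatorname{out}(b)=\sum_jm_j(b),\qquad \operatorname{in}(b)=\sum_{(c,k):\ \sigma(c,k)=b}m_k(c).
$$
Multiply (A.2) by $m_j(b)$ and sum over $(b,j)$. By (2.3), for every $a\in\Omega$,
$$
\sum_{b\ge a}\big[\operatorname{out}(b)-\operatorname{in}(b)\big]=\sum_jq_j(a)=1. \tag{A.3}
$$
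Downward induction on $a$ gives $\operatorname{out}(b)=\operatorname{in}(b)+1\{b=\bar a\}$.

*Step 3: random paths.* Start at $\bar a$. At $b$, select $j$ with probability $m_j(b)/\operatorname{out}(b)$ and move to $\sigma(b,j)$. Stop at $\bot$. Budgets decrease strictly, so each is visited at most once.

We claim that the step $(b,j)$ is taken with probability $m_j(b)$. Suppose this holds at all budgets strictly above $b$. Then $b$ is visited with probability $\operatorname{in}(b)+1\{b=\bar a\}=\operatorname{out}(b)$, and the claim follows at $b$. In particular, budgets with $\operatorname{out}(b)=0$ are almost surely not visited.

*Step 4: utilities.* Let the path be $(b^1,j_1),\dots,(b^n,j_n)$, with $b^{n+1}=\bot$. For $k\in N$ and $t\in\mathbb R$, define
$$
\tau_k(t)=\min\{i:\ j_i=k,\ b^i_k\le t\},\qquad U_k(t)=-\tau_k(t)+\frac{1}{1+e^{-t}}, \tag{A.4}
$$
with $\tau_k(t)=n+1$ if the set is empty. Since $\tau_k$ is nonincreasing, $U_k$ is strictly increasing.

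Fix $a\in\Omega$, and let $i$ be the last index with $a\le b^i$. By (A.2), $a_{j_i}=b^i_{j_i}$, and $a_{j_l}<b^l_{j_l}$ for all $l<i$. It follows that $\tau_{j_i}(a_{j_i})=i$ and that $\tau_k(a_k)>i$ for $k\ne j_i$. So $j_i$ is the unique maximizer at $a$.

By (A.2) again, step $i$ is the only step $(b,j)$ of the path with $a\le b$ and $a_j=b_j$. The probability that $j$ is chosen at $a$ is therefore
$$
\sum_{b\ge a,\ b_j=a_j}m_j(b)=q_j(a).
$$

There are finitely many paths, and only the values of $U_k$ on the finite set $\{a_k:a\in\Omega\}$ matter. Interpolating linearly between these values, and extending with slope one, gives continuous increasing bijections.

**(4) implies (1).** This was noted after Definition 1. ∎

### Proof of Corollary 1

A population that rationalizes $q$ on $\Omega$ generates choice probabilities on $\Lambda$. By Theorem 1, their increments are nonnegative, so they satisfy the displayed constraints.

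Conversely, if $m$ satisfies the constraints, then $q^m$ is a choice probability function on $\Lambda$ with nonnegative increments. By Theorem 1 it is rationalizable, and it agrees with $q$ on $\Omega$.

Finally, each coordinate of an element of $\Lambda$ takes one of at most $|\Omega|+1$ values. ∎

## Appendix B. Proofs relating to continuous prices and income

### Proof of Theorem 2

Necessity in both parts was proved in Appendix A.

**Part 1.** Let $X=N\times\mathbb R$, and let $\mathcal L\subset\{0,1\}^{X\times X}$ be the set of linear orders that are increasing in the numeraire. Each defining condition involves finitely many coordinates, so $\mathcal L$ is closed and hence compact. By the Riesz and Banach–Alaoglu theorems, the Radon probability measures on $\mathcal L$ form a weak-* compact set.

The event $\{D(a)=j\}$ is both open and closed in $\mathcal L$. Hence the set $M_a$ of measures that generate $q(a)$ is weak-* closed.

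Any finite subset of $\Omega$ lies in a finite subset of $\Omega$ closed under $\vee$. By Theorem 1, the sets $M_a$ therefore have the finite intersection property. Any measure in $\bigcap_{a\in\Omega}M_a$ rationalizes $q$.

**Part 2.** Let $\succ$ be the random order from part 1. Let $C$ be the set of rationals, together with the value of income if income is fixed. Enumerate $N\times C$ as $x_1,x_2,\dots$, and set
$$
U_j(t)=\sum_{n\ge1}2^{-n}\,1\{(j,t)\succeq x_n\}.
$$
Each $U_j(t)$ is a random variable. Each $U_j$ is strictly increasing, because a rational lies between any two reals.

Fix $a\in\Omega$ and $j$. There are budgets $a^n\in\Omega$ converging to $a$ with $a^n_j\in C$, $a^n_j\le a_j$, and $a^n_k=a_k$ for $k\ne j$. If $j=0$ and income is fixed, take $a^n=a$.

On the event $\{D(a^n)=j\}$, we have $(j,a_j)\succeq(j,a^n_j)\succ(k,a_k)$ for all $k\ne j$. The sum defining $U_j(a_j)$ then contains every term of $U_k(a_k)$, as well as the term for $(j,a^n_j)$, which $U_k(a_k)$ lacks. Hence
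$$
\mathbb P\big(U_j(a_j)>U_k(a_k)\text{ for all }k\ne j\big)\ \ge\ \lim_nq_j(a^n)=q_j(a).
$$
These events are disjoint across $j$, and the right-hand sides sum to one. Equality therefore holds. ∎

### Proof of Theorem 3(1)

By Theorem 2, it suffices to show that (2.2) and (3.1) are equivalent. The argument covers fixed income if coordinate $0$ is never moved. Let $e_k$ be the $k$th unit vector.

To obtain (3.1), apply (2.2) to the budgets $a+he_k$, $k\in S$. Divide by $h^{|S|}$ and let $h\downarrow0$.

Conversely, assume (3.1), and fix $j,a,c^1,\dots,c^r$ as in (2.2). Replacing $c^i$ by $a\vee c^i$ changes nothing, so we may assume $c^i\ge a$. Write $T_cf(x)=f(x\vee c)$. Then $\Delta_c=1-T_c$ and $T_cT_d=T_{c\vee d}$.

The segment from $a$ to $c^i$ is a compact subset of $\Omega$, which is open (relatively so, at fixed income). Subdivide it finely and raise one coordinate at a time. This gives points
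$$
a=c^{i,0}\le c^{i,1}\le\dots\le c^{i,n_i}=c^i
$$
in $\Omega$, where consecutive points differ in a single coordinate other than $j$. At points above $a$, the operator $T_a$ is the identity, so
$$
1-T_{c^i}=\sum_{l=1}^{n_i}T_{c^{i,l-1}}\big(1-T_{c^{i,l}}\big).
$$

Expand the product over $i$. The left-hand side of (2.2) becomes a sum of terms
$$
\prod_i(1-T_{d^i})\,q_j(x),\qquad x=\bigvee_ic^{i,l_i-1},\qquad d^i=x\vee c^{i,l_i}.
$$
Here $d^i=x+h_ie_{k_i}$, with $h_i\ge0$ and $k_i\ne j$. Such a term vanishes if some $h_i=0$.

If $k_i=k_{i'}$ and $h_i\le h_{i'}$, then $(1-T_{d^i})(1-T_{d^{i'}})=1-T_{d^i}$. We may therefore assume that the $k_i$ are distinct, and we call their set $S$. The term is then the integral of $(-1)^{|S|}\partial_Sq_j$ over the box $x+\sum_i[0,h_i]e_{k_i}$. The corners of this box are in $\Omega$ by Assumption 3, and the whole box is in $\Omega$ by convexity. By (3.1), the term is nonnegative. ∎

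### Smooth utilities on the whole space

**Lemma 1.** *Let $q:\mathbb R^N\to\mathbb R^N$ be $C^\infty$, with $\sum_jq_j=1$. Suppose that, for every $j$:*

- *(i) $v_j:=(-1)^J\partial_{N\setminus\{j\}}q_j>0$;*
- *(ii) $q_j(a)\to0$ when any one $a_k$, $k\ne j$, tends to $+\infty$, with the other coordinates fixed;*
- *(iii) $q_j(a)\to1$ when all $a_k$, $k\ne j$, tend to $-\infty$, with $a_j$ fixed.*

*Then $q$ is rationalized on $\mathbb R^N$ by utilities of the form stated in Theorem 3(2).*

**Proof.** *Step 1: densities.* Integrate $v_j(a_j,\cdot)$ over a box with lower corner $a_{-j}$, and send the upper limits to infinity one at a time. By (ii), and then by (iii),
$$
q_j(a)=\int_{\{x_k>a_k,\ k\ne j\}}v_j(a_j,x_{-j})\,dx_{-j},\qquad \int_{\mathbb R^J} v_j(t,x_{-j})\,dx_{-j}=1. \tag{B.1}
$$
Moreover, $\operatorname{div}v=(-1)^J\partial_N\sum_jq_j=0$.

*Step 2: curves.* Let $\rho=\sum_jv_j$ and $\xi=v/\rho$. The field $\xi$ is smooth and bounded, so it has a complete flow $\Phi_s$. Its components are positive and sum to one.

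Let $H=\{x:\sum_jx_j=0\}$, which we identify with $\mathbb R^J$. The coordinates of $\Phi_s(\eta)$ sum to $s$ for $\eta\in H$. Hence $(s,\eta)\mapsto\Phi_s(\eta)$ is a diffeomorphism from $\mathbb R\times H$ onto $\mathbb R^N$.

Since $\operatorname{div}(\rho\xi)=0$, the flow preserves the measure $\rho\,dx$, by Liouville's theorem. In the coordinates $(s,\eta)$, this measure is thus invariant under translation in $s$. It therefore equals $ds\,\mu(d\eta)$, where $\mu$ is a $\sigma$-finite measure with a smooth positive density.

The map $s\mapsto\Phi_s(\eta)_j$ has a positive derivative. Let $I_j(\eta)$ be its range, an open interval, and let $U_j(\cdot,\eta)$ be its inverse. For Borel $g\ge0$, the substitution $t=\Phi_s(\eta)_j$ gives
$$
\int g\,v_j\,dx=\int_H\int_{I_j(\eta)}g\big(\Phi_{U_j(t,\eta)}(\eta)\big)\,dt\,\mu(d\eta). \tag{B.2}
$$
Define
$$
E_j(a)=\big\{\eta:\ a_j\in I_j(\eta),\ \ \Phi_{U_j(a_j,\eta)}(\eta)_k>a_k\text{ for all }k\ne j\big\}.
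$$
Apply (B.2) to $g(x)=h(x_j)\prod_{k\ne j}1\{x_k>a_k\}$, and then to $g(x)=h(x_j)$, for arbitrary Borel $h\ge0$. Comparing with (B.1) gives
$$
\mu(E_j(a))=q_j(a)\ \text{ for almost every }a,\qquad \mu\{\eta:t\in I_j(\eta)\}=1\ \text{ for almost every }t. \tag{B.3}
$$

*Step 3: total mass.* Let $O(a)$ be the set of $\eta$ whose curve meets the orthant $\{x:x_k>a_k\text{ for all }k\}$. Such a curve enters the orthant at a finite time, at a point $x\ge a$ with $x_j=a_j$ for at least one $j$.

If there is exactly one such $j$, then $\eta\in E_j(a)$. Otherwise $(a_j,a_k)$ lies on the projection of the curve onto some pair of coordinates. For each $\eta$, this second case occurs only for a Lebesgue-null set of $a$. By Tonelli's theorem and (B.3),
$$
\mu(O(a))\le\sum_jq_j(a)=1\quad\text{for almost every }a .
$$
The sets $O(a)$ increase to $H$ as all coordinates of $a$ decrease to $-\infty$. Hence $\mu(H)\le1$.

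The second part of (B.3) now shows that $\mu(H)=1$. Applied to a countable dense set of values of $t$, it also shows that $I_j(\eta)=\mathbb R$ for all $j$ and $\mu$-almost every $\eta$. We discard the remaining $\eta$.

*Step 4: choice probabilities.* Each $U_j(\cdot,\eta)$ is now a smooth function on $\mathbb R$ with a positive derivative, and
$$
E_j(a)=\{\eta:\ U_j(a_j,\eta)>U_k(a_k,\eta)\text{ for all }k\ne j\}.
$$
Given any $a$, choose $a^n\to a$ at which the first part of (B.3) holds, with $a^n_j<a_j$ and $a^n_k>a_k$ for $k\ne j$. Then $E_j(a^n)\subseteq E_j(a)$, so $\mu(E_j(a))\ge q_j(a)$. The sets $E_j(a)$ are disjoint and the $q_j(a)$ sum to one. Equality follows. ∎

### Proof of Theorem 3(2)

We construct a system on $\mathbb R^N$ that satisfies the hypotheses of Lemma 1 and agrees with $q$ on $K$.

*Step 1: a logit component.* For small $\kappa>0$ and large $R$, the set
$$
\Omega'=\{a\in(-R,R)^N:\ a+[-\kappa,\kappa]^N\subset\Omega\}
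$$
contains $K$. It is open, convex and closed under $\vee$, and its closure is a compact subset of $\Omega$.

Let $L_j(a)=e^{a_j}/\sum_ke^{a_k}$. For $S\subseteq N\setminus\{j\}$,
$$
(-1)^{|S|}\partial_SL_j=|S|!\,L_j\prod_{k\in S}L_k>0,
$$
and $L$ satisfies (ii) and (iii). By strictness and compactness, there is $\lambda\in(0,1)$ such that $r=(q-\lambda L)/(1-\lambda)$ is a choice probability function satisfying (3.1) on $\Omega'$. By part 1, $r$ satisfies (2.2) on $\Omega'$.

*Step 2: a global approximation of $r$.* Apply Theorem 1(4) to $r$ on the finite set $\Omega'\cap\delta\mathbb Z^N$. With the resulting utilities, define on all of $\mathbb R^N$
$$
r^\delta_j(a)=\mathbb E\prod_{k\ne j}1\big\{a_k<U_k^{-1}(U_j(a_j))\big\}.
$$
These functions sum to one almost everywhere and satisfy (ii) and (iii). The mixed difference of $r^\delta_j$ in all coordinates other than $j$ has sign $(-1)^J$ or vanishes, because the integrand is a product of nonincreasing functions of these coordinates.

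Also, $r^\delta_j$ is monotone in each coordinate and equals $r_j$ at the grid points in $\Omega'$. On a grid cell contained in $\Omega'$, it therefore lies between the values of $r_j$ at two corners. Hence $r^\delta\to r$ uniformly on compact subsets of $\Omega'$ as $\delta\downarrow0$.

Let $\varphi$ be a smooth probability density with small compact support around the origin, and set $g=r^\delta*\varphi$. Then $g$ is $C^\infty$ and sums to one. It satisfies (ii) and (iii) by bounded convergence. Its mixed differences inherit their sign from $r^\delta$, so $(-1)^J\partial_{N\setminus\{j\}}g_j\ge0$.

Choose $\chi\in C_c^\infty(\Omega')$ with $\chi=1$ on $K$. Write
$$
r-g=(r-r*\varphi)+(r-r^\delta)*\varphi .
$$
By choosing first $\varphi$ and then $\delta$, we can make $r-g$ arbitrarily small in the $C^J$ norm on the support of $\chi$.

*Step 3: gluing.* Set
$$
\tilde q=\lambda L+(1-\lambda)\big[g+\chi\,(r-g)\big].
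$$
This system is $C^\infty$, sums to one, and equals $q$ on $K$. It satisfies (ii) and (iii), since $\chi$ has compact support.

Outside the support of $\chi$, it satisfies (i) because of the logit term. On that support, the logit term in (i) is bounded away from zero, so (i) holds once $r-g$ is small enough. Lemma 1 applies to $\tilde q$. ∎

### Proof of Proposition 1

Set
$$
q_j(a)=s_j+\sum_{\varnothing\ne S\subseteq N}\beta_{j,S}\prod_{k\in S}(a_k-a^\circ_k).
$$
For $j\notin S$, take $\beta_{j,S}=(-1)^{|S|}c_{j,S}$. For $j\in S$, take $\beta_{j,S}=-|S|^{-1}\sum_{l\notin S}\beta_{l,S}$. Then $\sum_jq_j\equiv1$, and the derivatives at $a^\circ$ are as required.

Strict signs persist on a small open box around $a^\circ$. If all $c_{j,S}$ are positive, Theorem 3(2) applies. If one is negative and the others are positive, exactly one inequality in (3.1) fails on the box. ∎

### Proof of Corollary 2

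Put $\theta_j=\beta-\gamma_j$ and $\bar\theta=\sum_{k\ge1}\theta_kq_k$. For $j\ge1$, the logit index equals $\alpha_j+\beta a_j-\theta_ja_0$. For any $j\in N$ and $S\subseteq\{1,\dots,J\}\setminus\{j\}$,
$$
(-1)^{|S|}\partial_Sq_j=|S|!\,\beta^{|S|}\,q_j\prod_{k\in S}q_k .
$$
These expressions are all nonnegative if and only if $\beta\ge0$.

For $j\ge1$, applying $-\partial/\partial a_0$ multiplies the expression by $\sum_{k\in S\cup\{j\}}(\theta_k-\bar\theta)$. The case $S=\varnothing$ requires $\theta_j\ge\bar\theta$ for every $j\ge1$, and this implies all the other cases. Finally,
$$
\theta_j-\bar\theta=\beta q_0-\gamma_j+\sum_{k\ge1}\gamma_kq_k .
$$
The result follows from Theorem 3(1). ∎

## Appendix C. Proof relating to observed outcomes

### Proof of Theorem 4

**Necessity.** On the event $E(a)=\{D(a)=j\}$, the outcome is $Y_j(a_j)$. By (2.1), the expression in condition 1 is the probability of
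$$
\{Y_j(a_j)\in B\}\cap E(a)\setminus\bigcup_iE(c^i).
$$
Each $Y_j$ is nondecreasing, so $Y(a\vee c)=\max\{Y(a),Y(c)\}$. The expression in condition 2 is therefore
$$
\mathbb P\big(Y(a)\le w,\ \ Y(c^i)>w\text{ for all }i\big).
$$
Both are nonnegative.

**Sufficiency.** Define $m_j(b;B)$ from $Q_j(\cdot\,;B)$ by (2.3). By condition 1 and (A.1), each $m_j(b;\cdot)$ is a nonnegative measure. Define the measures $\operatorname{out}(b;\cdot)$ and $\operatorname{in}(b;\cdot)$ as in Appendix A. The derivation of (A.3) gives
$$
F(a;w)=\sum_{b\ge a}d(b;w),\qquad d(b;w):=\operatorname{out}(b;(-\infty,w])-\operatorname{in}(b;(-\infty,w]).
$$
As in (A.1), $d(a;w)=\Delta_{c^1}\cdots\Delta_{c^r}F(a;w)$ when the $c^i$ list all budgets strictly above $a$. By condition 2, $d\ge0$.

For $b\ne\bar a$, the measures $\operatorname{in}(b;\cdot)$ and $\operatorname{out}(b;\cdot)$ have the same mass, by Step 2 of the proof of Theorem 1. If this mass is positive, $d\ge0$ says that the first stochastically dominates the second after normalization. Evaluate their quantile functions at a common uniform variable. This gives a Markov kernel $K_b$ that carries $\operatorname{in}(b;\cdot)$ to $\operatorname{out}(b;\cdot)$ and almost surely does not increase the value.

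Now build a path that carries a value. At $\bar a$, draw a sector $j$ and a value from the measures $m_j(\bar a;\cdot)$, and move to $\sigma(\bar a,j)$. On arrival at $b\ne\bot$:

1. Update the value through $K_b$.
2. Select $j$ with probability $dm_j(b;\cdot)/d\operatorname{out}(b;\cdot)$, evaluated at the new value.
3. Move to $\sigma(b,j)$.

We claim that the step $(b,j)$ is taken with a value in $B$ with probability $m_j(b;B)$. This holds at $\bar a$. If it holds at all budgets strictly above $b$, the value on arrival at $b$ has sub-distribution $\operatorname{in}(b;\cdot)$. The updated value then has sub-distribution $\operatorname{out}(b;\cdot)$, and the claim follows at $b$.

The values along the path satisfy $w^1\ge\dots\ge w^n$. Put $w^{n+1}=w^n$. Define $\succ$ from the utilities (A.4), without interpolation and with ties broken by index, and set $Y_k(t)=w^{\tau_k(t)}$. If $(j,t)\succ(k,s)$, then $\tau_j(t)\le\tau_k(s)$, so Assumption 4 holds.

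By Step 4 of the proof of Theorem 1, the sector and the outcome at $a$ are those of the unique step $(b,j)$ with $a\le b$ and $a_j=b_j$. Hence
$$
\mathbb P(D(a)=j,\ Y(a)\in B)=\sum_{b\ge a,\ b_j=a_j}m_j(b;B)=Q_j(a;B).\qquad∎
$$
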